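\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newenvironment{stmt}[1]
{\par\medskip\noindent\textbf{#1.}\ \itshape\ignorespaces}{\par\medskip}

\begin{document}

\title[Hartogs extension by discs, without Morse theory]
{A proof of the Hartogs extension theorem\\
by analytic discs, without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hartogs discovered in 1906 that holomorphic functions of several
variables can be extended by sliding discs. A century later, Merker and
Porten showed that finitely many small families of discs yield the global
theorem: \emph{a function holomorphic in a connected neighborhood of the
boundary of a bounded domain $\Omega\subset\C^n$, $n\geqslant2$, extends
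holomorphically to $\Omega$}. Most of their long proof is a
Morse-theoretical study of the boundary, which serves to keep the
extension single-valued.

We give a short proof with the same families of discs. Instead of
continuing the given function $f$, we continue the zero function from
infinity, and make it jump by $f$ across $\partial\Omega$. Every
intermediate domain is then the exterior of a ball, and the shape of
$\partial\Omega$ plays no part. The only tools are Cauchy's formula on a
circle and the identity principle.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}\footnotesize
\centerline{\bf Table of contents}\smallskip
1.~Analytic discs and the problem of monodromy\\
2.~Preparation of the function and statement of the result\\
3.~Placing Levi-Hartogs figures along a sphere\\
4.~Descending from infinity to the origin\\
5.~Pushing the branches one at a time
\end{minipage}
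\end{center}

\section*{\S1.~Analytic discs and the problem of monodromy}

The early extension theorems of Hartogs~\cite{Ha} and
E.E.~Levi~\cite{Le} rest on one operation: slide a disc whose boundary
circle stays where the function is known, and evaluate Cauchy's integral
on that circle. The global statement that one wants to reach in this way
is the following.

\begin{stmt}{Hartogs extension theorem}
Let $n\geqslant2$, let $\Omega\subset\C^n$ be a nonempty bounded open
set, and let $\cV$ be a connected open set containing $\partial\Omega$.
Then each $f\in\cO(\cV)$ is the restriction of exactly one
$F\in\cO(\Omega\cup\cV)$.
\end{stmt}

The other usual version removes a compact set $K$ from a domain $D$ when
$D\setminus K$ is connected. It follows by choosing
$K\subset\Omega\Subset D$ and $\cV=D\setminus K$.

Osgood~\cite{Os} and Brown~\cite{Br} sought to continue $f$ across a
family of shrinking spheres. Their scheme was later developed on
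manifolds and on Stein spaces by Fujimoto and Kasahara~\cite{FK,Ka}. The
obstacle is monodromy: outside a given sphere, $\cV$ may fall into several
pieces, and the continuations of $f$ from different pieces need not agree.

The familiar short proofs avoid this obstacle by giving up the discs.
Martinelli~\cite{Ma} and Bochner~\cite{Bo} integrate a kernel over the
whole boundary. Ehrenpreis~\cite{Eh} solves a $\overline\partial$ equation
with compact support. Sobieszek~\cite{So} (see also~\cite{Si}) stays within
one-variable theory, but integrates over cycles that surround entire
slices of the hole.

Merker and Porten~\cite{MP1}, who discuss the defects they find
in~\cite{Os,Br}, proved the sharper result that \emph{finitely many small
Levi-Hartogs figures suffice}. The figures are allowed to leave $\Omega$,
as they must be in view of an example of Forn{\ae}ss~\cite{Fo}. The proof
in~\cite{MP1} takes more than thirty pages. It smooths the boundary, makes
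the norm a Morse function on it, and follows a collection of nested
domains through every type of critical point. The sequel~\cite{MP2}, on
complex spaces, builds on the same analysis, and the short alternative
to~\cite{MP2} given by Col\c{t}oiu~\cite{Co} returns to
$\overline\partial$.

Here we prove the theorem of Merker and Porten (Theorem~2.5 below) without
any study of the boundary. If $F$ exists, then the function equal to $F$
in $\Omega$ and to $0$ elsewhere is holomorphic off $\partial\Omega$ and
jumps by $f$ across $\partial\Omega$. We construct a function $u$ with
these two properties, starting from $u=0$ outside a large ball. On any
small set, $u$ becomes holomorphic once a known function is subtracted. A
small figure therefore extends $u$, \emph{however it meets
$\partial\Omega$}. So at each stage $u$ is defined on the whole exterior
of a ball, and the next layer can be attached without ambiguity. During
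the descent we do not ask that $u$ be equal to $f$ anywhere. This equality
comes at the end, from the connectedness of $\cV$.

The proof is complete in Sections~2 to~4. It applies the figures to sums
and differences of branches of $f$. For the reader who wants them applied
only to individual branches, as in~\cite{MP1}, Section~5 shows that the
same proof achieves this when subtraction is replaced by the symmetric
difference of sets of germs.

Several ingredients are borrowed. The figure, and its use in spherical
layers of uniform thickness, come from~\cite{MP1}. A function with jump
$f$ is what the Bochner--Martinelli integral produces. Finding one is an
additive Cousin problem with compact support, whose link with Hartogs
extension goes back to Serre~\cite{Se}, and our last step is also the last
step of Ehrenpreis's proof. Carrying such a problem across level sets is
the idea of the bump method of Andreotti and Grauert~\cite{AG}. The formal
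sums of Section~5 are elementary relatives of the holomorphic chains of
Harvey and Lawson~\cite{HL}. Our contribution, which we have not seen
elsewhere, is the observation that the figures alone construct the
function with jump $f$, even branch by branch, and that this makes the
topological part of~\cite{MP1} unnecessary.

\section*{\S2.~Preparation of the function and statement of the result}

\subsection*{2.1.~Functions with a prescribed jump}
Fix $n$, $\Omega$, $\cV$ and $f$ as in the theorem, and let $d$ be the
diameter of $\Omega$. Fix $\delta$ with $0<\delta\leqslant\min(1,d)$ such
that $\cV$ contains all points at distance less than $\delta$ from
$\partial\Omega$. Put
\[
f_\Omega:=f\ \text{ on }\Omega\cap\cV,
\qquad
f_\Omega:=0\ \text{ on the rest of }\C^n.
\]
This function is holomorphic on $\cV\setminus\partial\Omega$.

\begin{stmt}{Definition 2.2}\upshape
A function $u$ on an open set $U\subset\C^n$ is \emph{admissible} if
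\begin{itemize}
\item $u$ is holomorphic on $U\setminus\partial\Omega$, and
\item $u-f_\Omega$ is holomorphic on $U\cap\cV$.
\end{itemize}
\end{stmt}

Both conditions are local, so admissible functions that agree on overlaps
glue to an admissible function.

\begin{stmt}{Lemma 2.3}
{\bf (i)} If two admissible functions on a connected open set $U$ agree on
a nonempty open subset, they agree on $U$.

{\bf (ii)} For each set $B\subset\C^n$ of diameter less than $\delta$,
there is $\varphi\in\{0,f_\Omega\}$ such that a function $u$ on an open
subset of $B$ is admissible if and only if $u-\varphi$ is holomorphic.
\end{stmt}

\begin{proof}
(i) The difference of the two functions is holomorphic on
$U\setminus\partial\Omega$ and on $U\cap\cV$. These open sets cover $U$,
so the identity principle applies.

(ii) If $B$ misses $\partial\Omega$, the first condition of Definition~2.2
says that $u$ is holomorphic, and it implies the second. Take $\varphi=0$.
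If $B$ meets $\partial\Omega$, then $B\subset\cV$. The second condition
then says that $u-f_\Omega$ is holomorphic, and it implies the first. Take
$\varphi=f_\Omega$.
\end{proof}

\subsection*{2.4.~The precise result}
We shall prove the theorem in the following form, where $C_n$ depends only
on $n$.

\begin{stmt}{Theorem 2.5}
The function $f$ has a unique holomorphic extension $F$ to
$\Omega\cup\cV$. It is obtained by pushing discs in at most
$C_n\,(d/\delta)^{2n+1}$ Levi-Hartogs figures {\rm(\S3.1)}. These figures
are congruent to one another, have diameter less than $\delta$, and do not
depend on $f$.
\end{stmt}

Theorems~2.7 and~5.4 of~\cite{MP1} are the case in which $\partial\Omega$
is a smooth connected hypersurface in Morse position and $\cV$ is a thin
tube around it. The exponent $2n+1$ is the same as the one given by the
count in~\cite[Proposition~4.5]{MP1}.

\section*{\S3.~Placing Levi-Hartogs figures along a sphere}

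\subsection*{3.1.~The figure and its box}
Write $z_n=x_n+iy_n$. For $0<\varepsilon\leqslant\frac12$ and $h>0$, set
\begin{align*}
\hH&:=\big\{\,|z_1|,\dots,|z_{n-1}|,|x_n|<\varepsilon,\ \ |y_n|<h\,\big\},\\
\cH&:=\big\{\,z\in\hH:\ y_n>0\ \text{ or }\
\max_{j<n}|z_j|>\varepsilon-\varepsilon^2\,\big\}.
\end{align*}
Up to the rotation $z_n\mapsto-z_n$, the set $\cH$ is the
\emph{Levi-Hartogs figure} $\mathcal{LH}_{\varepsilon,h}$
of~\cite[\S3.3]{MP1}. We call $\hH$ its \emph{box}. The next lemma is
classical. It is the only place where an integral is computed, and it is
where $n\geqslant2$ is needed.

\begin{stmt}{Lemma 3.2}
Every $g\in\cO(\cH)$ has an extension $\widehat g\in\cO(\hH)$.
\end{stmt}

\begin{proof}
Fix $\rho$ with $\varepsilon-\varepsilon^2<\rho<\varepsilon$ and let
$D:=\hH\cap\{|z_1|<\rho\}$. For $z\in D$, the disc
$\{(\zeta,z_2,\dots,z_n):|\zeta|\leqslant\rho\}$ has its boundary in
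$\cH$. Hence
\[
G(z):=\frac1{2\pi i}\int_{|\zeta|=\rho}
\frac{g(\zeta,z_2,\dots,z_n)}{\zeta-z_1}\,d\zeta
\]
is holomorphic on $D$. When $y_n>0$, the whole disc lies in $\cH$, and
$G(z)=g(z)$ by Cauchy's formula. Every component of $D\cap\cH$ meets
$\{y_n>0\}$, as one sees by increasing $y_n$. So $G=g$ on $D\cap\cH$, and
the two functions together define $\widehat g$ on $D\cup\cH=\hH$.
\end{proof}

\subsection*{3.3.~Size and position}
Place the origin at a point of $\partial\Omega$. With $\|\cdot\|$ the
Euclidean norm, let
\[
R:=\max_{z\in\overline\Omega}\|z\|\leqslant d,
\qquad
E_r:=\{z\in\C^n:\|z\|>r\}.
\]
We fix the constants as follows:
\begin{equation}\tag{3.4}
N:=\Big\lceil\frac{8nd}{\delta}\Big\rceil,\qquad
\varepsilon:=\frac{4R}{N},\qquad
\eta:=\frac{R}{N^2},\qquad
h:=2\eta.
\end{equation}
Then $h\leqslant\varepsilon\leqslant\delta/(2n)\leqslant\frac14$.

For each unit vector $e$, choose a unitary map $A_e$ that sends
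$(0,\dots,0,i)$ to $e$. For $\eta\leqslant r\leqslant R$, we attach to the
point $re$ a figure, its box and a \emph{cell}:
\begin{gather*}
\cH_{r,e}:=re+A_e\cH,\qquad \hH_{r,e}:=re+A_e\hH,\\
Q_{r,e}:=\big\{\,tw:\ r-\eta<t<r+\eta,\ \ \|w\|=1,\ \ \|w-e\|<1/N\,\big\}.
\end{gather*}

\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[blue!15] (-4,0) rectangle (4,1);
\fill[blue!15] (-4,-1) rectangle (-3.3,0);
\fill[blue!15] (3.3,-1) rectangle (4,0);
\draw (-4,-1) rectangle (4,1);
\draw[thick] (-3.6,-1.62) parabola bend (0,0) (3.6,-1.62);
\draw[thick,dashed] (-1.6,0.18) parabola bend (0,0.5) (1.6,0.18);
\draw[thick,dashed] (-1.5,-0.8) parabola bend (0,-0.5) (1.5,-0.8);
\draw[thick,dashed] (-1.6,0.18)--(-1.5,-0.8) (1.6,0.18)--(1.5,-0.8);
\fill (0,0) circle (1.5pt);
\node at (0,-0.22) {\scriptsize $re$};
\node at (2.9,0.5) {\small $\cH_{r,e}$};
\node at (4.5,-1.55) {\small $\|z\|=r$};
\end{tikzpicture}

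{\footnotesize\bf Fig.~1: The figure (shaded), its box and the cell (dashed)}
\end{center}

\begin{stmt}{Lemma 3.5}
The box $\hH_{r,e}$ has diameter less than $\delta$. Moreover,
\[
\cH_{r,e}\subset E_r\qquad\text{and}\qquad Q_{r,e}\subset\hH_{r,e}.
\]
\end{stmt}

\begin{proof}
The diameter is $2\sqrt{n\varepsilon^2+h^2}<2n\varepsilon\leqslant\delta$.
For the inclusions, we may assume that $e=(0,\dots,0,i)$ and that $A_e$ is
the identity.

For $z\in\cH$ we have $\|re+z\|^2-r^2=\|z\|^2+2ry_n$. This is positive if
$y_n>0$. Otherwise $\|z\|>\varepsilon/2$, and it exceeds
$\varepsilon^2/4-2Rh=0$.

Next let $tw\in Q_{r,e}$ and $z:=tw-re$. Since $0<t<2R$, each of
$|z_1|,\dots,|z_{n-1}|,|x_n|$ is at most $t\|w-e\|<2R/N<\varepsilon$.
Since $\operatorname{Im}w_n=1-\frac12\|w-e\|^2$, we also get
\[
|y_n|\leqslant|t-r|+\tfrac t2\|w-e\|^2<\eta+R/N^2=h.
\]
Thus $z\in\hH$.
\end{proof}

Finally, let $\Sigma$ be a maximal set of unit vectors with mutual
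distances at least $1/N$. By maximality, every unit vector is at distance
less than $1/N$ from some $e\in\Sigma$, so that
\begin{equation}\tag{3.6}
E_r\cup\bigcup_{e\in\Sigma}Q_{r,e}=E_{r-\eta}.
\end{equation}
The open balls of radius $\frac1{2N}$ about the points of $\Sigma$ are
disjoint, and they lie between the spheres of radii $1\pm\frac1{2N}$.
Comparing volumes gives
\begin{equation}\tag{3.7}
\#\Sigma\leqslant(2N+1)^{2n}-(2N-1)^{2n}\leqslant4n\,(3N)^{2n-1}.
\end{equation}

\section*{\S4.~Descending from infinity to the origin}

\subsection*{4.1.~Adding one layer}
The descent consists of a single step, repeated $N^2$ times.

\begin{stmt}{Proposition 4.2}
Let $\eta\leqslant r\leqslant R$. Every admissible function $u$ on $E_r$
extends to an admissible function on $E_{r-\eta}$, by one application of
Lemma~{\rm3.2} in each figure $\cH_{r,e}$, $e\in\Sigma$.
\end{stmt}

\begin{proof}
For $e\in\Sigma$, let $\varphi_e$ be given by Lemma~2.3(ii) for the box
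$\hH_{r,e}$. Then $u-\varphi_e$ is holomorphic on $\cH_{r,e}\subset E_r$.
Extend it to the box by Lemma~3.2, and add $\varphi_e$ back. The result is
an admissible function $u_e$ on $\hH_{r,e}\supset Q_{r,e}$ that equals $u$
on $\cH_{r,e}$.

The set $Q_{r,e}\cap E_r$ is the product of an interval and a spherical
cap, so it is connected. It meets $\cH_{r,e}$, for instance at
$(r+\frac\eta2)e$. By Lemma~2.3(i), $u_e=u$ on $Q_{r,e}\cap E_r$.

If a point $tw$ lies in two cells $Q_{r,e}$ and $Q_{r,e'}$, so does the
whole radial segment $\{sw:r-\eta<s<r+\eta\}$. Hence every component of
$Q_{r,e}\cap Q_{r,e'}$ meets $E_r$, where $u_e=u=u_{e'}$. By Lemma~2.3(i)
again, $u_e=u_{e'}$ on $Q_{r,e}\cap Q_{r,e'}$.

Therefore $u$ and the restrictions $u_e|_{Q_{r,e}}$ glue to an admissible
function on the set~(3.6).
\end{proof}

\subsection*{4.3.~Proof of Theorem~2.5}
The zero function is admissible on $E_R$, because $f_\Omega=0$ there.
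Apply Proposition~4.2 with $r=R,\,R-\eta,\dots,\eta$ in turn. This gives an
admissible function $u$ on $E_0=\C^n\setminus\{0\}$ that vanishes on
$E_R$. Since $0\notin\Omega$, the function $u$ is holomorphic on $\Omega$.

The function $u-f_\Omega$ is holomorphic on $\cV\setminus\{0\}$, which is
connected, being a domain with one point removed. It vanishes on the open
set $\cV\cap E_R$. This set is nonempty, because a point of
$\overline\Omega$ of norm $R$ belongs to $\partial\Omega\subset\cV$. Hence
$u=f_\Omega$ on $\cV\setminus\{0\}$, and in particular
\[
u=f\quad\text{on }\Omega\cap\cV.
\]
So $F:=u$ on $\Omega$ and $F:=f$ on $\cV$ is a holomorphic extension of
$f$. It is unique, since each component of $\Omega$ has a boundary point,
which lies in $\partial\Omega$, and therefore meets $\cV$.

We have used $N^2\,\#\Sigma$ figures. By (3.7) and the inequality
$N\leqslant9nd/\delta$, this number is at most $C_n(d/\delta)^{2n+1}$.
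\qed

\section*{\S5.~Pushing the branches one at a time}

\subsection*{5.1.~Continuation in the strict sense}
The proof above adds and subtracts $f$. We now show that even this can be
avoided: with the same figures, $F$ is reached from $f$ by analytic
continuation alone.

\begin{stmt}{Theorem 5.2}
There are finitely many figures $\cH_1,\dots,\cH_p$, taken with possible
repetitions from those of Theorem~{\rm2.5}, and functions
$g_k\in\cO(\hH_k)$ such that, with $g_0:=f$,
\begin{itemize}
\item[\bf(a)] for $1\leqslant k\leqslant p$, the germ of $g_k$ at each
point of $\cH_k$ is a germ of one of $g_0,\dots,g_{k-1}$;
\item[\bf(b)] the germ of $F$ at each point of $\Omega$ is a germ of one
of $g_0,\dots,g_p$.
\end{itemize}
\end{stmt}

\begin{proof}
A \emph{system} $S$ on an open set $U$ assigns to each $z\in U$ a finite,
possibly empty, set $S(z)$ of holomorphic germs at $z$. Systems form an
abelian group under pointwise symmetric difference, which we write as $+$.
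Its zero is the empty system, and $-S=S$. A function $g\in\cO(U)$ defines
the system $[g]\colon z\mapsto\{g_z\}$.

Call $S$ \emph{regular} if it is locally of the form $[b_1]+\dots+[b_m]$,
with $m\geqslant0$ and the $b_j$ holomorphic. Regularity is a local
property, preserved by sums. On a small ball we may cancel equal terms in
pairs, and the remaining $b_j$ then have distinct germs at every point. So
$\#S(z)$ is locally constant, and the germs of $S$ form a finite
unramified covering of each component of $U$. This has two consequences.

\smallskip
\emph{The identity principle holds for regular systems.} Indeed, a regular
system on a connected open set that is empty at one point is empty
everywhere.

\smallskip
\emph{Lemma~{\rm3.2} holds for regular systems.} Moving $y_n$ linearly to
$h/2$ deforms $\cH$, within itself, onto a convex set. So $\cH$ is simply
connected, and its coverings are trivial. A regular system on $\cH$ is
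thus $[b_1]+\dots+[b_m]$ with distinct \emph{branches} $b_j\in\cO(\cH)$.
It extends to the box as $[\widehat b_1]+\dots+[\widehat b_m]$.

\smallskip
Apart from the group law and locality, these two facts are the only
properties of holomorphic functions that were used in Lemma~2.3,
Proposition~4.2 and \S4.3. Those arguments, with Definition~2.2, therefore
remain valid when ``function'', ``holomorphic'' and $f$ are replaced by
``system'', ``regular'' and $[f]$. They produce a regular system $S$ on
$\Omega$ that equals $[f]$ on $\Omega\cap\cV$. Every component of $\Omega$
meets $\cV$, so $\#S(z)=1$ throughout $\Omega$. Thus $S$ is the system of
a single holomorphic function, which must be $F$.

List as $g_1,\dots,g_p$ all the extended branches $\widehat b_j$, layer
after layer. In the step of Proposition~4.2, the germs of the branches of
$u+\varphi_e$ on $\cH_{r,e}$ belong to the current system $u$ or are germs
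of $f$. The germs of the new system $u_e$ are germs of the extended
branches or of $f$. Since the descent starts from the empty system,
induction shows that every germ of the current system is a germ of $f$ or
of a function already listed. This gives (a) and~(b).
\end{proof}

\subsection*{5.3.~Two remarks}
For systems, admissibility has a plain meaning. On crossing
$\partial\Omega$, the germ of $f$ is inserted if it is absent and deleted
if it is present, while the other branches pass through unchanged. This
one rule takes the place of the creating, merging and suppressing
processes of~\cite[\S\S5--6]{MP1}.

The construction by systems never adds the values of two functions. It
therefore also extends holomorphic maps from $\cV$ into any complex
manifold for which the statement of Lemma~3.2 is true.

\end{document}
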